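\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SG}{\mathfrak{S}}

\title{\bf A Short Proof of the Cycle Enumerator Formula for Unimodal Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize\noindent
{\bf Abstract:} We give an elementary proof of Thibon's product formula for
unimodal permutations counted by cycle type. An injection bounds each
coefficient from above, and the total count shows that every bound is attained.
\par}

\section{Introduction}

The question of how many unimodal permutations have a prescribed cycle type
was raised by Rogers in connection with maps of the interval (see
\cite{Ga,Th}). Weiss and Rogers \cite{WR} counted those with a single cycle,
and Gannon \cite{Ga} found in how many ways given cycles can be assembled.
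Thibon \cite{Th} obtained the full generating function from the
Gessel--Reutenauer theorem \cite{GR} and a symmetry property of plethysms.
Fulman \cite{F1,F2} gave other derivations, related to card shuffling.

The most elementary route we know of goes through the signed versions of the
Gessel--Reutenauer bijection \cite{Re,St,GRR}. Following Steinhardt \cite{St},
one sorts infinite words in a twisted lexicographic order, resolves the ties
so as to build a permutation from its necklaces, and determines which
imprimitive necklaces occur. The resulting families must then be counted.
In this note we keep the map from permutations to necklaces, but we need no
order on words, no inverse map and no classification of the necklaces that
occur. We prove only an inequality, and a specialization turns it into an
equality. The argument is self-contained, apart from M\"obius inversion and
the fact that a word has a unique primitive root.

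A permutation $\sigma\in\SG_n$ is {\em unimodal} if
$\sigma(1)<\cdots<\sigma(m)>\cdots>\sigma(n)$ for some $m\in\{1,\ldots,n\}$.
Given a partition $\alpha=(1^{a_1}2^{a_2}\cdots)$, we write $u_\alpha$ for the
number of unimodal permutations with exactly $a_k$ cycles of length $k$ for
each $k$, and we set $p_\alpha=p_1^{a_1}p_2^{a_2}\cdots$, where the $p_k$ are
commuting indeterminates.

\begin{theorem}[Thibon \cite{Th}]\label{th:main}
With
$\displaystyle c_n=\frac1n\sum_{d\mid n,\ d\ {\rm odd}}\mu(d)\,2^{n/d-1}$,
where $\mu$ denotes the M\"obius function, one has
$$
1+2\sum_{|\alpha|\ge1}u_\alpha p_\alpha
=\prod_{k\ge1}\left(\frac{1+p_k}{1-p_k}\right)^{c_k}.
$$
\end{theorem}

Comparing the coefficients of $p_n$ gives the formula of \cite{WR}.

\begin{corollary}
Exactly $c_n$ unimodal permutations in $\SG_n$ consist of a single cycle.
\end{corollary}

\section{Background}

All words are over the alphabet $\{0,1\}$. A word is {\em odd} or {\em even}
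according to its number of $1$'s, and {\em primitive} if it is not a power of
a shorter word. A {\em necklace} is a nonempty word, primitive or not, taken up
to rotation. Rotation preserves parity and primitivity, and a primitive word
of length $k$ has $k$ distinct rotations. The following facts are classical.

\begin{lemma}\label{lem:c}
There are $c_k$ odd primitive necklaces of length $k$, and
\begin{equation}\label{eq:total}
\prod_{k\ge1}\left(\frac{1+t^k}{1-t^k}\right)^{c_k}=\frac1{1-2t}\,.
\end{equation}
\end{lemma}

\begin{proof}
By M\"obius inversion on the odd part of $n$, the sequence $(c_k)$ is the only
solution of
\begin{equation}\label{eq:c}
\sum_{jk=n,\ j\ {\rm odd}}k\,c_k=2^{n-1}\qquad(n\ge1).
\end{equation}
A nonempty word is in exactly one way a power $u^j$ of a primitive word, and it
is odd if and only if $u$ and $j$ are both odd. As there are $2^{n-1}$ odd
words of length $n$, the numbers of odd primitive necklaces also satisfy
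(\ref{eq:c}). Finally, by (\ref{eq:c}), the logarithm of the product is
$\sum_k\sum_{j\ {\rm odd}}2c_kt^{jk}/j=\sum_{n\ge1}(2t)^n/n$.
\end{proof}

Given a word $w=w_1\cdots w_n$, list the positions of its $0$'s in increasing
order, and then the positions of its $1$'s in decreasing order. This list is a
unimodal permutation $\sigma_w$. A unimodal permutation in $\SG_n$ arises from
exactly two words: for $x<n$, the letter $w_x$ must be $0$ or $1$ according as
$x$ stands to the left or to the right of $n$ in the list, and the last letter
$w_n$ is free.

We shall work with $\tau_w=\sigma_w^{-1}$, which has the same cycle type.
Since $\tau_w(x)$ is the place of $x$ in the list, $\tau_w$ is characterized
by the rule
\begin{equation}\label{eq:rule}
\text{for } x<y,\qquad \tau_w(x)<\tau_w(y)\iff w_x=0 .
\end{equation}
A cycle $(x_1\,x_2\cdots x_k)$ of $\tau_w$ {\em carries} the necklace
$(w_{x_1}w_{x_2}\cdots w_{x_k})$. Let $N(w)$ be the multiset of the necklaces
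carried by the cycles of $\tau_w$. For instance, $w=011001$ gives
$$
\sigma_w=145632,\qquad \tau_w=(1)(2\,6\,4)(3\,5),\qquad
N(w)=\{(0),(110),(10)\}.
$$

\section{Proof of Theorem \ref{th:main}}

\begin{lemma}\label{lem:inj}
The multiset $N(w)$ determines $w$.
\end{lemma}

\begin{proof}
Suppose that $N(w)=N(w')$, and write $\tau=\tau_w$, $\tau'=\tau_{w'}$.
Matching the cycles gives a permutation $\phi$ such that $\phi\tau=\tau'\phi$
and $w'_{\phi x}=w_x$ for all $x$. Call a pair $\{x,y\}$ {\em good} if $\phi$
preserves the order of its two elements.

If $x<y$ and $\phi x<\phi y$, then by (\ref{eq:rule}) both $\tau x<\tau y$ and
$\tau'\phi x<\tau'\phi y$ are equivalent to $w_x=0$. So $\tau$ sends good pairs
to good pairs.

If $w_x=0$ and $w_y=1$, then $\tau x<\tau y$ and $\tau'\phi x<\tau'\phi y$,
since $0$'s are listed before $1$'s. So $\{\tau x,\tau y\}$ is good, and so are
all its images under powers of $\tau$. One of these images is $\{x,y\}$.

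Hence each $0$ of $w$ has as many $1$'s to its left as the corresponding $0$ of
$w'$. These numbers determine a word of given length, so $w=w'$.
\end{proof}

\begin{lemma}\label{lem:odd}
An odd necklace in $N(w)$ is primitive and occurs only once.
\end{lemma}

\begin{proof}
Let $k$ be its length and $\tau=\tau_w$. If it were imprimitive or repeated,
there would be two distinct points $x,y$, both fixed by $\tau^k$, such that
$w_xw_{\tau x}\cdots w_{\tau^{k-1}x}$ and $w_yw_{\tau y}\cdots w_{\tau^{k-1}y}$
are the same odd word. By (\ref{eq:rule}), $\tau$ reverses the order of two
points with the same letter exactly when that letter is $1$. So $\tau^k$ would
reverse the order of $x$ and $y$, although it fixes both.
\end{proof}

Call a necklace {\em admissible} if it belongs to $N(w)$ for some $w$. Let
$e_k$ and $o_k$ be the numbers of even and of odd admissible necklaces of
length $k$.

\begin{lemma}\label{lem:flip}
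We have $e_k\le o_k\le c_k$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:odd} and \ref{lem:c} give $o_k\le c_k$. Now let $\nu$ be an even
necklace carried by a $k$-cycle $C$ of some $\tau_w$, and let $v$ be the subword
of $w$ on the positions in $C$. Once $C$ is renumbered $1,\ldots,k$ in
increasing order, the restriction of $\tau_w$ to $C$ satisfies (\ref{eq:rule})
for $v$. So it equals $\tau_v$, and $N(v)=\{\nu\}$.

Changing the last letter of $v$ gives an odd word $v'$ with $\tau_{v'}=\tau_v$.
Thus $N(v')$ consists of a single odd necklace $\nu'$ of length $k$. By Lemma
\ref{lem:inj}, $\nu'$ determines $v'$, hence $v$, hence $\nu$. Therefore
$e_k\le o_k$.
\end{proof}

We can now conclude. Let $F$ and $G$ be the left and right sides of Theorem
\ref{th:main}, and write $\preceq$ for coefficientwise inequality. Give a word
$w$ the weight $p_\alpha$, where $\alpha$ lists the lengths of the necklaces in
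$N(w)$. This is the cycle type of $\sigma_w$, so $F$ is the sum of the weights
of all words, the empty word contributing $1$.

By Lemmas \ref{lem:inj} and \ref{lem:odd}, $N$ is an injection into the set of
finite multisets of admissible necklaces in which no odd necklace is repeated.
Together with Lemma \ref{lem:flip}, this gives
\begin{equation}\label{eq:squeeze}
F\ \preceq\ \prod_{k\ge1}\frac{(1+p_k)^{o_k}}{(1-p_k)^{e_k}}\ \preceq\ G .
\end{equation}
Now put $p_k=t^k$. Then $F$ becomes $1/(1-2t)$, because there are $2^n$ words of
length $n$, and so does $G$, by (\ref{eq:total}). For each $n$, the
coefficients in $G-F$ of the monomials $p_\alpha$ with $|\alpha|=n$ are
therefore nonnegative and have sum zero. Hence $F=G$. \qed

\section{Further comments}

\subsection{Relation to earlier work}

The map $N$ is that of Gessel and Reutenauer \cite{GR}, in the signed form found
in \cite{Re,St,GRR}, and the statements of Lemmas \ref{lem:inj} and
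\ref{lem:odd} are contained in Steinhardt's description of the bijection
\cite{St}. The idea of comparing two points by following their orbits goes back
to kneading theory \cite{MT}, and is used in \cite{Ga,St}. It is also known that
a unimodal cycle has one odd and one even necklace; see \cite{AE,BCLQ,DE}, where
the correspondences are established by sorting. Identity (\ref{eq:total})
appears in \cite{Th} as a specialization of the theorem.

Our contribution is the way these ingredients are used. Injectivity is proved
without any order on words. The change of the last letter serves only as an
injection, which bounds the number of even necklaces without describing them.
Identity (\ref{eq:total}) then replaces the construction of permutations with
prescribed cycles.

\subsection{Gannon's theorem}

Equality in (\ref{eq:squeeze}) shows, after the fact, that
\begin{quote}
$(*)$\quad $N$ is a bijection from words onto the finite multisets of admissible
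necklaces in which no odd necklace is repeated.
\end{quote}
Define the {\em pattern} of a cycle of $\sigma_w$ by restricting $\sigma_w$ to it
and renumbering its points in increasing order. By Lemma \ref{lem:inj} and the
restriction argument in Lemma \ref{lem:flip}, the necklace on a cycle determines
its pattern, and each unimodal permutation $\gamma$ with a single cycle is the
pattern of exactly two admissible necklaces, one even and one odd.

There are thus two ways to obtain $m\ge1$ cycles of pattern $\gamma$: take the
even necklace $m$ times, or take it $m-1$ times and the odd one once. By $(*)$, a
multiset of patterns with $l\ge1$ distinct elements is realized by $2^l$ words,
that is, by $2^{l-1}$ unimodal permutations. This is the main enumerative result
of \cite{Ga}.

\subsection{The position of the maximum}

The $q$-analogue in \cite{Th} follows as well. Let $u_{\alpha,k}$ count the
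unimodal permutations of cycle type $\alpha$ whose maximum is in position
$|\alpha|-k$. The two words encoding such a permutation contain $k$ and $k+1$
letters $1$. Let $a_{nk}$ be $(-1)^k$ times the number of admissible necklaces of
length $n$ with $k$ letters $1$. Giving each letter $1$ the weight $-q$ in $(*)$,
we get
$$
1+(1-q)\sum_{|\alpha|\ge1}\sum_k(-q)^ku_{\alpha,k}\,p_\alpha
=\prod_{n\ge1}\prod_{k\ge0}(1-q^kp_n)^{-a_{nk}} .
$$
For $p_n=t^n$, the left side is $1/(1-(1-q)t)$. Setting
$A_n(q)=\sum_ka_{nk}q^k$ and taking logarithms, we find
$\sum_{d\mid n}(n/d)A_{n/d}(q^d)=(1-q)^n$. M\"obius inversion then yields
Thibon's exponents:
$$
\sum_ka_{nk}q^k=\frac1n\sum_{d\mid n}\mu(d)\,(1-q^d)^{n/d}.
$$

\end{document}
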